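\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\dist}{dist}

\title[Twisted Hilbert spaces need not be self-dual]{A short proof that twisted Hilbert spaces need not be isomorphic to their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 46B03, 46B20, 46M18.}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Castillo and Corr\^ea that a twisted Hilbert space need not be isomorphic to its dual. In our example every weakly null sequence has a subsequence whose partial sums are either $O(\sqrt N)$ or of order $\sqrt N\log N$. The dual contains a weakly null sequence in which any $N$ terms add up to a vector with norm of order $\sqrt N\log\log N$. So the dual does not even embed into the space. The same computation provides a cone of singular examples, none of which embeds into another.
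\end{abstract}

\maketitle

\section{Introduction}

Cabello \cite{cab} asked whether all twisted Hilbert spaces are isomorphic to their duals, as the spaces $Z(\varphi)$ of Kalton and Peck \cite{kp} are. Complex examples not isomorphic to their \emph{conjugate} duals go back to Kalton \cite{kcomplex}, and Corr\^ea, Dantas and Rodr\'iguez-Vidanes \cite{cdr} found a cone of them. The question itself was answered in the negative by Castillo and Corr\^ea \cite[Theorem 3.1]{cc}. The purpose of this note is to give a simpler proof of their theorem.

Castillo and Corr\^ea form the pullback $Z(\varphi,\psi)$ of two Kalton--Peck spaces. They observe that its dual contains both spaces, and then prove that the pullback does not. Their functions $\varphi,\psi$ are oscillating bi-Lipschitz functions from \cite{cdr}. These grow at the same rate, and the spaces are told apart through a study of operators. That study combines a case analysis of operators $Z(\varphi)\to Z(\varphi,\psi)$, the singularity of the two factors, and the long argument of \cite[Proposition 4.3]{cdr} about operators $Z(\varphi)\to Z(\psi)$.

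We keep their pullback and change the functions: one is $t$, and the other tends to infinity more slowly, like $\log(1+t)$. The faster function hides the slower one in the space, but not in the dual. It is then enough to compute the norm of a sum of $N$ terms of a sequence, and no analysis of operators is needed. Nor do we use singularity, the description of $Z(\varphi)^*$, or Kalton's theorem \cite{k3sp} that twisted Hilbert spaces are locally convex.

The two computations we need, both done in full below, originate in \cite[Section 5]{kp}. Lemma \ref{sym} is the inequality behind the Kalton--Peck duality theorem. Lemma \ref{gap} adapts an easy part of their dichotomy for basic sequences in $Z_2$, which was extended to bi-Lipschitz functions in \cite[Section 3]{cdr}. What is new is the choice of two different rates of growth, and the observation that with this choice the dichotomy holds in the pullback and fails in its dual.

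Section 2 constructs the space and Section 3.1 proves the theorem. The remainder consists of complements on which the proof does not depend.

\section{Preliminaries}

Scalars may be real or complex. A Banach space $X$ is a \emph{twisted Hilbert space} if it has a closed subspace $H$ such that $H$ and $X/H$ are isomorphic to Hilbert spaces. We write $c_{00}$ for the finitely supported sequences, $(e_n)$ for the unit vectors, and $\langle x,a\rangle=\sum_k x(k)a(k)$. Throughout,
$$t_N=\log\sqrt N.$$

\subsection{Kalton--Peck maps}
Let $\psi:[0,\infty)\to[0,\infty)$ be $1$-Lipschitz with $\psi(0)=0$. Following \cite{kp}, define a homogeneous map on $c_{00}$ by
$$\Omega_\psi x=x\,\psi\Big(\log\frac{\|x\|_2}{|x|}\Big).$$
The formula is read coordinatewise, with value $0$ outside the support of $x$. The map corresponding to the function $t\mapsto t$ is denoted by $K$.

\begin{lemma}\label{sym}
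For all $x,a\in c_{00}$ one has $|\langle\Omega_\psi x,a\rangle-\langle x,\Omega_\psi a\rangle|\le\|x\|_2\|a\|_2$.
\end{lemma}

\begin{proof}
By homogeneity assume $\|x\|_2=\|a\|_2=1$. Summing over the common support, and using the Lipschitz condition and then $|u|\le\cosh u$, we bound the left-hand side by
\[
\sum_k|x(k)a(k)|\,\Big|\log\frac{|x(k)|}{|a(k)|}\Big|\le\sum_k\frac{|x(k)|^2+|a(k)|^2}{2}\le1.\qedhere
\]
\end{proof}

\subsection{The twisted Hilbert space $X_\psi$}
For $v=(y,z,x)\in c_{00}^3$ put
$$\|v\|=\max\Big\{\sup_a|\langle y,a\rangle-\langle x,Ka\rangle|,\ \sup_a|\langle z,a\rangle-\langle x,\Omega_\psi a\rangle|,\ \|x\|_2\Big\},$$
where $a$ runs over the elements of $c_{00}$ with $\|a\|_2\le1$. Lemma \ref{sym}, applied to $K$ and to $\Omega_\psi$, gives
\begin{equation}\label{rho}
\tfrac12\rho(v)\le\|v\|\le2\rho(v),\qquad \rho(v):=\max\big\{\|y-Kx\|_2,\ \|z-\Omega_\psi x\|_2,\ \|x\|_2\big\}.
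\end{equation}
Thus $\|\cdot\|$, which is a supremum of seminorms, is a norm. Let $X_\psi$ be the completion of $c_{00}^3$. In the notation of \cite{cc} this is the pullback $Z(\mathrm{id},\psi)$. Since $Ke_k=\Omega_\psi e_k=0$, the coordinates $y(k),z(k),x(k)$ are bounded functionals on $X_\psi$.

The closure $H$ of the set of triples $(y,z,0)$ is isometric to $\ell_2\oplus_\infty\ell_2$. The map $\pi(y,z,x)=x$ extends to a contraction $X_\psi\to\ell_2$ which vanishes on $H$ and has dense range. For $v=(y,z,x)\in c_{00}^3$ we have
$$\|\pi v\|_2\le\dist(v,H)\le\|(Kx,\Omega_\psi x,x)\|\le2\|\pi v\|_2 .$$
By density, $\pi$ induces an isomorphism of $X_\psi/H$ onto $\ell_2$. So $X_\psi$ is a twisted Hilbert space, with exact sequence
\begin{equation}\label{seq}
0\To\ell_2\oplus\ell_2\To X_\psi\stackrel{\pi}{\To}\ell_2\To0.
\end{equation}

\section{Cabello's problem}

\subsection{The space and its dual}
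Call $\psi$ \emph{slow} if, in addition to the assumptions of Section 2.1,
$$\psi(t)\to\infty\quad\text{and}\quad\psi(t)/t\to0\qquad\text{as }t\to\infty.$$
An example is $\psi(t)=\log(1+t)$.

\begin{theorem}\label{main}
If $\psi$ is slow, then $X_\psi^*$ is not isomorphic to a subspace of $X_\psi$. In particular, the twisted Hilbert space $X_\psi$ is not isomorphic to its dual.
\end{theorem}

We estimate sums first in the dual and then in the space. Let $f_n\in X_\psi^*$ be the functional $f_n(y,z,x)=z(n)$.

\begin{lemma}\label{dual}
For every set $A\subset\N$ with $N$ elements,
$$\tfrac12\psi(t_N)\le\frac1{\sqrt N}\Big\|\sum_{n\in A}f_n\Big\|\le1+\psi(t_N).$$
Moreover, $(f_n)$ is weakly null.
\end{lemma}

\begin{proof}
The unit vector $a=N^{-1/2}\sum_{n\in A}e_n$ satisfies $\Omega_\psi a=\psi(t_N)a$, and the functional to be estimated sends $v=(y,z,x)$ to $\langle z,a\rangle$. By the definition of the norm,
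$$|\langle z,a\rangle|\le\|v\|+|\langle x,\Omega_\psi a\rangle|\le(1+\psi(t_N))\|v\|.$$
For the lower bound, evaluate at $(Ka,\Omega_\psi a,a)$, which has norm at most $2$.

If $(f_n)$ were not weakly null, some element of $X_\psi^{**}$ would have real part at least $1$ at infinitely many $f_n$. This is impossible, because sums of $N$ distinct terms have norm $o(N)$.
\end{proof}

\begin{lemma}\label{gap}
Every weakly null sequence in $X_\psi$ has a subsequence $(v_n)$ such that $r=\lim\|\pi v_n\|_2$ exists and, for some constant $C$ and all $N$,
$$\tfrac12\,r\,t_N-C\le\frac1{\sqrt N}\Big\|\sum_{n=1}^Nv_n\Big\|\le2\,r\,t_N+C.$$
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to disjoint vectors.} We are free to pass to subsequences and to add norm null sequences: along a further subsequence the perturbations are summable, and then they only affect $C$. So assume that $v_n=(y_n,z_n,x_n)\in c_{00}^3$ and $\|x_n\|_2\to r$. The coordinates of $v_n$ tend to $0$, so for each $m$ the restriction of $v_n$ to $\{1,\dots,m\}$ tends to $0$ in norm. Choosing terms inductively and deleting such initial parts, we may assume that the $v_n$ are supported on pairwise disjoint subsets of $\N$.

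We may also assume that $\|x_n\|_2=r$ for all $n$. Indeed, if $r>0$, multiply $v_n$ by $r/\|x_n\|_2$. If $r=0$, subtract $(Kx_n,\Omega_\psi x_n,x_n)$, whose norm is at most $2\|x_n\|_2$. Neither operation enlarges supports.

\emph{Step 2: the computation.} Let $M=\sup_n\rho(v_n)$, so that $r\le M<\infty$, and write $(y,z,x)=\sum_{n\le N}v_n$. By disjointness, $\|x\|_2=r\sqrt N$ and
$$\Big\|y-\sum_{n\le N}Kx_n\Big\|_2\le M\sqrt N,\qquad\Big\|z-\sum_{n\le N}\Omega_\psi x_n\Big\|_2\le M\sqrt N.$$
On the support of $x_n$ we have $\log(\|x\|_2/|x|)=\log(\|x_n\|_2/|x_n|)+t_N$. Hence, coordinatewise,
$$Kx-\sum_{n\le N}Kx_n=t_Nx,\qquad\Big|\Omega_\psi x-\sum_{n\le N}\Omega_\psi x_n\Big|\le t_N|x|.$$
It follows that $\|y-Kx\|_2\ge(rt_N-M)\sqrt N$, and that all three terms defining $\rho(y,z,x)$ are at most $(rt_N+M)\sqrt N$. Now apply \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
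Suppose that $T:X_\psi^*\to X_\psi$ is an isomorphic embedding. The sequence $(Tf_n)$ is weakly null; let $(v_n)$ and $r$ be given by Lemma \ref{gap}. Since $\psi$ is slow, Lemma \ref{dual} shows that the numbers $N^{-1/2}\|\sum_{n\le N}v_n\|$ tend to infinity and are $o(t_N)$. The first property forces $r>0$, and the second forces $r=0$.
\end{proof}

\subsection{The family $X_\psi$}
Like the examples in \cite{cc}, the sequence \eqref{seq} is \emph{singular}, meaning that $\pi$ is not an isomorphism on any infinite-dimensional subspace. Otherwise $X_\psi$ would contain a sequence $(v_n)$ equivalent to the unit vector basis of $\ell_2$ with $\|\pi v_n\|_2=1$, contrary to Lemma \ref{gap}.

Castillo and Corr\^ea also obtain a cone of examples that do not embed into one another. Here is the counterpart for our spaces. The alternative on $\|x_n\|_\infty$ at the end of the proof is taken from the proof of \cite[Proposition 4.3]{cdr}, whose method goes back to \cite{kcomplex}.

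\begin{theorem}\label{family}
Let $\varphi,\psi$ be slow, with $\psi$ differentiable and $\psi'(t)\to0$ as $t\to\infty$. If $X_\varphi$ is isomorphic to a subspace of $X_\psi$, then $\psi-\lambda\varphi$ is bounded for some scalar $\lambda$.
\end{theorem}

\begin{proof}
Let $T:X_\varphi\to X_\psi$ be an embedding. In each of the sequences $(e_n,0,0)$, $(0,e_n,0)$, $(0,0,e_n)$, sums of $N$ distinct terms have norm $o(N)$, so all three are weakly null. Carry out Step 1 of Lemma \ref{gap} for their images simultaneously. For $n$ in an infinite set, to which we restrict from now on, the images are, up to summable errors,
$$(a_n,b_n,0),\qquad(c_n,d_n,0),\qquad(y_n,z_n,x_n).$$
Here $\|x_n\|_2=r$, and vectors with different indices are disjointly supported. The two zeros come from the lower bound in Step 2, because sums of $N$ terms of either of the first two sequences have norm $\sqrt N$.

On the support of $x_n$ put $\sigma_n=\log(r/|x_n|)$ and $D_n(t)=x_n(\psi(\sigma_n+t)-\psi(\sigma_n))$; elsewhere put $D_n(t)=0$. Let $|A|=N$ and $t=t_N$. The vector $\sum_{n\in A}(te_n,\varphi(t)e_n,e_n)$ has norm at most $2\sqrt N$ in $X_\varphi$. Apply $T$ and compute as in Step 2. The errors contribute $O(1+t)=O(\sqrt N)$, and we obtain
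$$\sum_{n\in A}\Big(\|t(a_n-x_n)+\varphi(t)c_n\|_2^2+\|tb_n+\varphi(t)d_n-D_n(t)\|_2^2\Big)\le C^2N,$$
with $C$ independent of $A$ and $N$. Since $A$ is arbitrary, for every $t=t_N$ we have
\begin{align}
\limsup_n\|t(a_n-x_n)+\varphi(t)c_n\|_2&\le C,\label{one}\\
\limsup_n\|tb_n+\varphi(t)d_n-D_n(t)\|_2&\le C.\label{two}
\end{align}
Dividing \eqref{one} by $t$ and letting $N\to\infty$ gives $a_n-x_n\to0$. Then $\varphi(t_N)\to\infty$ gives $c_n\to0$.

If $\|x_n\|_\infty\to0$, then $\|D_n(t)\|_2\to0$ for each $t$, because $\psi'\to0$. The same reasoning applied to \eqref{two} then gives $d_n\to0$. So $T(0,e_n,0)\to0$, which is absurd. Therefore there are coordinates $k_n$ such that, along a subsequence, $x_n(k_n)\to\xi\ne0$, $b_n(k_n)\to\beta$ and $d_n(k_n)\to\delta$. With $\sigma=\log(r/|\xi|)$, \eqref{two} yields
$$\big|\beta t_N+\delta\varphi(t_N)-\xi\big(\psi(\sigma+t_N)-\psi(\sigma)\big)\big|\le C\qquad\text{for all }N.$$
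Dividing by $t_N$ shows that $\beta=0$. As $\varphi,\psi$ are Lipschitz and $t_{N+1}-t_N\le1$, the function $\psi-(\delta/\xi)\varphi$ is bounded.
\end{proof}

No nontrivial linear combination of the functions $(1+t)^\alpha-1$, $0<\alpha<1$, is bounded. Their convex combinations are slow and have derivative tending to $0$. They therefore produce a continuum of singular twisted Hilbert spaces, none of which contains a copy of its own dual or of another member of the family. Multiplying $\psi$ by a positive number merely rescales $z$, so the family may be regarded as indexed by the rays of an infinite-dimensional cone.

\section{Further remarks}

The proof of Theorem \ref{main} only adds vectors, so it applies to real-linear embeddings as well. Hence the complex space $X_\psi$ is isomorphic neither to its dual nor to its conjugate dual, even as a real space.

A second question of Cabello asks whether every quasilinear map between Hilbert spaces is isomorphic to a centralizer. Centralizers generate self-dual twisted Hilbert spaces \cite{cab}, so, as pointed out in \cite[Section 3.3]{cc}, any space as in Theorem \ref{main} answers this question too. In our case the counterexample is the map $x\mapsto(Kx,\Omega_\psi x)$.

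Our argument depends on the two functions having different rates of growth. It does not apply to the particular bi-Lipschitz pairs of \cite{cc}. Nor does it address the question, raised there, of whether the space of Enflo, Lindenstrauss and Pisier \cite{elp} is isomorphic to its dual.

\end{document}
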